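\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{Geodesic convexity of the space of lumps on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lumps are the energy minimizing solitons of the $\CP^n$ sigma model. Their slow motion is
modelled by geodesics of the $L^2$ metric on a space of holomorphic maps. This metric is
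incomplete, because a lump can shrink to a point in finite time. We prove that on the round
two-sphere, in every degree, any two lump configurations are nevertheless joined by a minimizing
geodesic along which no lump collapses. The same holds for least action paths in the presence of
a smooth potential, such as a Zeeman or anisotropy energy. Both facts follow from a Harnack
inequality for the logarithm of the maximal energy density along almost minimizing paths.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Lump configurations}

The state of the {\it $\CP^n$ sigma model} at a given time is a map $u$ from a surface $\Sigma$
into complex projective space. For $n=1$ the target is a two-sphere, and the model describes an
isotropic planar magnet. We give $\CP^n$ the Fubini--Study metric, with K\"ahler form $\omega$,
so that a curve $u = [\psi(t)]$, $\psi(t) \in \C^{n+1} \setminus \{0\}$, has speed
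\begin{equation} \label{FS}
  |\dot u|^2 = \frac{|\dot\psi|^2 |\psi|^2 - |\langle \dot\psi, \psi \rangle|^2}{|\psi|^4}
  = \p_s \p_{\bar s} \log |\psi + s \dot\psi|^2 \, \Big|_{s=0}, \qquad s \in \C .
\end{equation}
The right side is unchanged if $\psi + s\dot\psi$ is replaced by any holomorphic curve with the
same value and derivative at $s=0$. Throughout, the domain is the round sphere $\Sigma = \CP^1$
with this same metric. In an affine coordinate $w = x+iy$, its area form and Laplacian are
\[
  dA = \frac{dx\,dy}{(1+|w|^2)^2}, \qquad \Delta = 4(1+|w|^2)^2 \p_w \p_{\bar w}.
\]

Among maps of degree $d \geq 1$, the Dirichlet energy is minimized exactly by the holomorphic
ones \cite{BP}, which are called {\it lumps}. For these,
\begin{equation} \label{area}
  u^*\omega = e_u \, dA, \qquad e_u = \tfrac12 |du|^2, \qquad \int_\Sigma e_u \, dA = \pi d .
\end{equation}
Let $V$ be the space of homogeneous polynomials of degree $d$ on $\C^2$, regarded as functions on
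the unit sphere $\S^3 \subset \C^2$. Each lump is $u = [\psi]$ for some
$\psi \in V \otimes \C^{n+1}$ with no zeros on $\S^3$, unique up to a constant factor. So the
{\it moduli space}
\[
  M = M_{d,n} = \{ \; u : \Sigma \to \CP^n \; | \; u \mbox{ holomorphic of degree } d \; \}
\]
is a connected open subset of the projective space ${\mathbb P}(V \otimes \C^{n+1})$. For $n=1$
it is the space of rational functions of degree $d$.

\subsection{Kinetic energy and action}

The kinetic energy of the model defines the {\it $L^2$ metric}
$\| \dot u \|^2 = \int_\Sigma |\dot u|^2 dA$ on $M$. It is K\"ahler \cite{Ru,Sp03}. Following
Manton \cite{Ma} and Ward \cite{Wa}, its geodesics are used as a model for slowly moving lumps.

By a {\it path} we mean a piecewise smooth map $[0,1] \ni t \mapsto u_t \in M$. Given a smooth
function $P : \Sigma \times \CP^n \to \R$, the kinetic action and the full action of a path are
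\[
  T(u) = \int_0^1 \!\! \int_\Sigma |\dot u_t|^2 \, dA \, dt, \qquad
  I_P(u) = T(u) + \int_0^1 \!\! \int_\Sigma P(z, u_t(z)) \, dA \, dt .
\]
Here $-P$ is a potential energy density. No sign is assumed, so Zeeman and anisotropy terms of any
strength are allowed, and other time intervals are covered by rescaling $P$. The {\it excess} of
a path is
\[
  \e_P(u) = I_P(u) - \inf \{ \; I_P(\tilde u) \; | \; \tilde u \mbox{ a path with }
  \tilde u_0 = u_0, \; \tilde u_1 = u_1 \; \}.
\]
For $P=0$ the infimum is $\dist(u_0,u_1)^2$, where $\dist$ is the Riemannian distance in $M$.

\subsection{Lump collapse}

Near $w=0$, a single small lump looks like $u = \lambda / w$ with $\lambda \in \C$. The variation
$\p_\lambda u$ just fails to be square integrable on the plane, and on the unit disc
\begin{equation} \label{model}
  \int_{|w|<1} |\dot u|^2 \, dx\,dy
  = |\dot\lambda|^2 \int_{|w|<1} \frac{|w|^2 \, dx\,dy}{(|w|^2+|\lambda|^2)^2}
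  = \Big( 2\pi \log \frac{1}{|\lambda|} + O(1) \Big) |\dot\lambda|^2 .
\end{equation}
The collapsed state $\lambda = 0$ therefore lies at finite distance. Sadun and Speight \cite{SS}
proved that the space of $\CP^1$ lumps, when nonempty, is geodesically incomplete for every
degree and every closed surface.

The Hopf--Rinow theorem thus does not apply, and the basic two-point problem is left open:
{\it is there a shortest path between two given lump configurations, or can it be cheaper to let
some lumps collapse and grow again?}

Earlier work on $M_{d,1}$ concerns degree one or symmetric motion. Speight \cite{Sp95,Sp03}
computed the metric on $M_{1,1}$ and showed that its boundary has codimension two, which led him
to expect that generic geodesics miss it. McGlade and Speight \cite{MS} analysed rotationally
equivariant geodesics in higher degree. For related metrics on spaces of hypersurfaces and
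analytic cycles, shortest paths are constructed in \cite{ACL,CCL}, in a space which includes the
singular cycles. We have not found the question above answered in any degree.

\subsection{Main results}

We show that collapse never pays.

\begin{thm} \label{mainthm}
Let $d, n \geq 1$. Any two points of $M_{d,n}$ are joined by a smooth geodesic in $M_{d,n}$ whose
length equals their distance.

More generally, let $P$ be smooth and $u_0, u_1 \in M_{d,n}$. There are $\e_0 > 0$ and a compact
subset of $M_{d,n}$ which contains every path $u$ from $u_0$ to $u_1$ with $\e_P(u) \leq \e_0$.
Among paths with these endpoints, $I_P$ attains its infimum at a smooth path.
\end{thm}

This follows from an interior estimate which does not involve the endpoints. We measure the
concentration of a lump by
\[
  \ell(u) = \log \left( 2 + \| du \|_{L^\infty(\Sigma)} \right).
\]

\begin{thm} \label{harnack}
Let $d,n \geq 1$, $B \geq 1$ and $0 < \delta \leq \frac12$. There is $C = C(d,n,B,\delta)$ with
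the following property. Suppose $\|P\|_{C^2} \leq B$, $u$ is a path with $T(u) \leq B$, and for
some $t' \in [\delta, 1-\delta]$,
\[
  \e_P(u) \leq \exp \left( -C \, \ell(u_{t'}) \right).
\]
Then
\begin{equation} \label{harnackest}
  \ell(u_t) \leq C \, \ell(u_{t'}) \qquad \mbox{ for all } t \in [\delta, 1-\delta].
\end{equation}
In particular, along a minimizing path with $T(u) \leq B$, \eqref{harnackest} holds for all
$t, t' \in [\delta,1-\delta]$.
\end{thm}

It also follows that a shortest path to a collapsed configuration cannot collapse early.

\begin{cor} \label{completion}
Let $\widehat M$ be the metric completion of $M$, and let $\gamma : [0,1] \to \widehat M$ satisfy
$\dist(\gamma_t, \gamma_{t'}) = L |t-t'|$ for some $L > 0$ and all $t,t'$. If $\gamma$ meets $M$,
then $\gamma_t \in M$ for all $0 < t < 1$.
\end{cor}

\begin{rem}
The proof uses the symmetry of the round sphere. We make no claim for other metrics on the domain,
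or for surfaces of higher genus.
\end{rem}

Theorem~\ref{mainthm} and Corollary~\ref{completion} are counterparts of two facts about the
incomplete Weil--Petersson metric on Teichm\"uller space: Wolpert's convexity theorem \cite{Wo},
and the theorem of Daskalopoulos and Wentworth \cite{DW} that geodesics from interior points do
not refract at the boundary. In that setting one has negative curvature and convex length
functions. Here the holomorphic sectional curvature is unbounded above already on $M_{1,1}$
\cite{Sp03}.

There are two obstacles to a direct surgery argument. First, the metric \eqref{model} has cone
angle exactly $2\pi$ at $\lambda=0$. There is no corner to cut, and any saving comes from the
slow variation of the logarithm. Second, several lumps may collapse together at unrelated rates,
and a path may remain collapsed on an arbitrary closed set of times.

We handle all of these cases with one exact identity. Running the heat equation on $|\psi|^2$ for
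a time $\theta$ produces a holomorphic map into a larger projective space, in which all lumps
smaller than $\sqrt\theta$ are smoothed out. Up to a factor $e^{8d\theta}$, the kinetic energy
decreases under this flow, at a rate given by the normal velocity of the image curve
(Proposition~\ref{mono}). A random linear projection brings the smoothed path back to $\CP^n$ at
no average kinetic cost (Proposition~\ref{project}). Comparing with the original path shows that
a lump on a minimizing path needs a time $\gec 1/j$ to pass from size $2^{-j}$ to size
$2^{-j-C}$. Since $\sum 1/j$ diverges, it cannot collapse.

Several of the ideas have precedents. Excluding collisions by averaging over a family of
competitors is Marchal's method in celestial mechanics \cite{Mar,FT}. Averaging over projections
is a standard tool for harmonic maps \cite{HKL,CG}. Differentiating the action of a path along
the heat flow is the method of Otto and Westdickenberg \cite{OW} for the Wasserstein distance.

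\subsection{Organization}

Section~\ref{sec:smooth} introduces the smoothing and derives the basic inequality,
Proposition~\ref{basic}. Section~\ref{sec:conc} turns it into a bound on the size of the smallest
lump, and proves the main results. Four auxiliary estimates are proved in
Section~\ref{sec:app}.

{\bf Remarks on notation}:

$\bullet$ $X \lec Y$ means $X \leq CY$, where $C$ depends only on $d$, $n$ and, when they are
present, $B$ and $\delta$; $X \sim Y$ means $X \lec Y \lec X$;

$\bullet$ the formulas \eqref{FS}, \eqref{area} and the notation $T(\cdot)$ are also used for maps
into the projective space of any Hilbert space.

\section{Heat Smoothing of Lumps} \label{sec:smooth}

\subsection{The smoothed maps}

Let $X_1, X_2, X_3$ be the vector fields on $\S^3$ generated by $i$ times the Pauli matrices. They
form an orthonormal frame and map $V$ to itself. The operator $\sum_a X_a^2$ is the Laplacian of
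$\S^3$. It equals $-d(d+2)$ on $V$, and equals $\Delta$ on functions which descend to $\Sigma$.
For $\psi \in V \otimes \C^m$ define
\[
  D\psi = \sqrt2 \, (X_1\psi, X_2\psi, X_3\psi) \in V \otimes \C^{3m}.
\]
The function $|\psi|^2$ descends to $\Sigma$, and the product rule gives
\begin{equation} \label{L}
  |D\psi|^2 = \cL |\psi|^2, \qquad \cL := \Delta + 2d(d+2).
\end{equation}
The derivative of $\psi$ along the unit vector $iz$ at $z \in \S^3$ is $id\,\psi$, so
\begin{equation} \label{vertical}
  |D\psi|^2 \geq 2d^2 |\psi|^2 .
\end{equation}

Now let $[\psi] \in M$ and $Q = |\psi|^2 > 0$. For $\zeta \in \C$ set
\begin{equation} \label{S}
  S_\zeta \psi = \psi \oplus \bigoplus_{k \geq 1} \frac{\zeta^k}{\sqrt{k!}} D^k \psi .
\end{equation}
This takes values in the Hilbert space $\bigoplus_{k \geq 0} \C^{3^k(n+1)}$. It is linear in
$\psi$ and entire in $\zeta$, since $D$ acts by three fixed operators on the finite-dimensional
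space $V$. Iterating \eqref{L},
\begin{equation} \label{Qtheta}
  |S_\zeta \psi|^2 = Q_\theta := e^{\theta \cL} Q = \sum_{k \geq 0} \frac{\theta^k}{k!} \cL^k Q,
  \qquad \theta = |\zeta|^2, \qquad \cL^k Q = |D^k \psi|^2 \geq 0 .
\end{equation}
For $\theta \geq 0$, the {\it smoothed map}
\[
  U = U^\theta = [S_{\sqrt\theta} \, \psi]
\]
is holomorphic of degree $d$, and $U^0 = [\psi]$. For fixed $\theta$, all of these maps take
values in one finite-dimensional projective space $\CP^N \supset \CP^n$, because $\psi$ and the
evaluations at $z \in \S^3$ both range over finite-dimensional spaces.

Write $\phi = \log Q_\theta$. In the coordinate $w$,
\begin{equation} \label{f}
  f := \log |S_{\sqrt\theta} \, \psi(1,w)|^2 = \phi + d \log(1+|w|^2),
  \qquad \mbox{ so } \qquad \Delta \phi = 4(e_U - d).
\end{equation}
We will use the two functions
\begin{equation} \label{PhiXi}
\begin{split}
  \Phi(\theta,\psi) &= \int_\Sigma \phi \, dA, \\
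  \Xi(\theta,\psi) &= \p_\theta \Phi = \int_\Sigma \frac{\cL Q_\theta}{Q_\theta} \, dA
  = \int_\Sigma |\nabla \phi|^2 \, dA + 2\pi d(d+2).
\end{split}
\end{equation}
They are smooth for $\theta \geq 0$ and $[\psi] \in M$. The following bounds, proved in
Section~\ref{app:bounds}, hold uniformly on $M$, however concentrated the lump is.

\begin{lem} \label{bounds}
For $[\psi] \in M$ and $0 < \theta \leq 1$,
\begin{equation} \label{Qbounds}
  \theta^d \max Q \lec Q_\theta \lec \max Q, \qquad Q_\theta - Q \lec \theta \max Q,
\end{equation}
and
\begin{equation} \label{Xibounds}
  0 \leq \Xi \lec \log \frac{2}{\theta}, \qquad
  -\theta \, \p_\theta \Xi \lec \log \frac{2}{\theta}.
\end{equation}
\end{lem}

\subsection{Monotonicity of the kinetic energy}

A variation $\dot\psi$ of $\psi$ induces a variation $\dot U$ of $U = U^\theta$ at fixed
$\theta$. Away from the finitely many zeros of $dU$, let $\dot U^\perp$ be the component of
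$\dot U$ orthogonal to the complex line $dU(T\Sigma)$. Define
\[
  G_\theta = \int_\Sigma |\dot U|^2 \, dA, \qquad
  H_\theta = \int_\Sigma |\dot U^\perp|^2 \, e_U \, dA \; \geq 0 .
\]
Thus $G_0$ is the $L^2$ metric on $M$.

\begin{prop} \label{mono}
We have $\p_\theta G_\theta = 8d \, G_\theta - 8 H_\theta$. Consequently,
\begin{equation} \label{monoint}
  G_\theta \leq e^{8d\theta} G_0 - 8 \int_0^\theta H_{\theta'} \, d\theta' .
\end{equation}
\end{prop}

\begin{proof}
Replace $\psi$ by $\psi + s\dot\psi$, and evaluate all $s$-derivatives at $s=0$. By \eqref{FS},
$\phi_{s\bar s} = |\dot U|^2$, so $G_\theta = \Phi_{s \bar s}$. By \eqref{PhiXi},
\[
  \p_\theta G_\theta = \p_s \p_{\bar s} \int_\Sigma |\nabla\phi|^2 dA
  = -2 \int_\Sigma \phi_{s \bar s} \, \Delta\phi \, dA + 2 \int_\Sigma |\nabla \phi_s|^2 dA .
\]
For any smooth $\beta : \Sigma \to \C$, integration by parts gives
$\int_\Sigma |\nabla \beta|^2 dA = 4 \int_\C |\beta_{\bar w}|^2 dx\,dy$. Use this with
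$\beta = \phi_s = f_s$, together with \eqref{f} and $e_U \, dA = f_{w \bar w} \, dx\,dy$:
\[
  \p_\theta G_\theta = 8d \, G_\theta
  - 8 \int_\C \left( f_{s \bar s} f_{w \bar w} - |f_{s \bar w}|^2 \right) dx\,dy .
\]
The complex Hessian of $f$ in $(s,w)$ is the Hermitian Gram matrix of $\dot U$ and $\p_x U$. Its
determinant is $|\dot U^\perp|^2 |\p_x U|^2$, so the last integral is $H_\theta$. Integrating in
$\theta$, with $H \geq 0$, gives \eqref{monoint}.
\end{proof}

\subsection{Return to the original target}

Enlarging the target does not shorten paths. Here and below we lift a path $u$ to a piecewise
smooth family $\psi(t) \in V \otimes \C^{n+1}$ with $u_t = [\psi(t)]$.

\begin{prop} \label{project}
Let $u = [\psi]$ be a path, and let $v : [0,1] \to V \otimes \C^m$ be piecewise smooth with
$v(0) = v(1) = 0$. Then, with $C$ independent of $m$,
\begin{equation} \label{projest}
  T(u) - \e_P(u) \leq T([\psi \oplus v])
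  + C \|P\|_{C^2} \int_0^1 \!\! \int_\Sigma \frac{|v|^2}{|\psi|^2 + |v|^2} \, dA \, dt .
\end{equation}
\end{prop}

The proof is in Section~\ref{app:project}.

\subsection{The basic inequality}

Along a path, write $G_\theta(t)$ and $H_\theta(t)$ for the quantities above, evaluated at
$(\psi(t), \dot\psi(t))$.

\begin{prop} \label{basic}
Suppose $\|P\|_{C^2} \leq B$ and $T(u) \leq B$. If $0 < \vartheta \leq 4\delta^2$ and
$\e_P(u) \leq \vartheta$, then there is $\theta \in [\vartheta/2, \vartheta]$ such that
\begin{equation} \label{basicest}
  \int_\delta^{1-\delta} H_\theta(t) \, dt \lec \log \frac{2}{\vartheta}.
\end{equation}
\end{prop}

\begin{proof}
We smooth the path by an amount which vanishes at its endpoints. Set
\[
  \tau = \frac{\vartheta}{4\delta^2} \in [\vartheta, 1], \qquad
  \zeta(t) = \sqrt\tau \, \sin \pi t, \qquad \theta(t) = \zeta(t)^2, \qquad
  \Psi(t) = S_{\zeta(t)} \psi(t) .
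\]

{\it Step 1: the kinetic action of $\Psi$.} Since $S_\zeta\psi$ is holomorphic in $(\zeta,\psi)$,
\eqref{FS} and \eqref{Qtheta} show that the kinetic energy of $[\Psi]$ at time $t$ is
\[
  \p_s \p_{\bar s} \, \Phi \left( |\zeta + s \dot\zeta|^2, \; \psi + s\dot\psi \right) \Big|_{s=0}
  = G_\theta + \zeta\dot\zeta \, (\Xi_s + \Xi_{\bar s})
  + \theta \dot\zeta^2 \, \p_\theta \Xi + \dot\zeta^2 \, \Xi .
\]
On the right, $\Xi_s$ and $\Xi_{\bar s}$ are derivatives of $\Xi(\theta, \psi + s\dot\psi)$ at
fixed $\theta$. The total time derivative of $\Xi(\theta(t),\psi(t))$ is
$\Xi_s + \Xi_{\bar s} + 2\zeta\dot\zeta \, \p_\theta\Xi$, so the kinetic energy equals
\[
  G_\theta + \zeta\dot\zeta \, \frac{d\Xi}{dt} + \dot\zeta^2 \, \Xi
  - \theta \dot\zeta^2 \, \p_\theta \Xi .
\]
Integrate by parts in $t$. There are no boundary terms, since $\zeta(0) = \zeta(1) = 0$, and so
\[
  T([\Psi]) = \int_0^1 \left( G_{\theta(t)}(t) - \zeta\ddot\zeta \, \Xi
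  - \dot\zeta^2 \, \theta \, \p_\theta \Xi \right) dt .
\]
Now $0 \leq -\zeta\ddot\zeta \leq \pi^2\tau$ and $\dot\zeta^2 \leq \pi^2\tau$, while
$\int_0^1 \log (2/\theta(t)) \, dt \lec \log(2/\tau)$. So by \eqref{Xibounds} and
\eqref{monoint},
\begin{equation} \label{upper}
  T([\Psi]) \leq e^{8d\tau} \, T(u) - 8 \int_0^1 \!\! \int_0^{\theta(t)} H_{\theta'}(t)
  \, d\theta' dt + C \tau \log \frac{2}{\tau}.
\end{equation}

{\it Step 2: a lower bound.} Write $\Psi = \psi \oplus v$, so that $v(0) = v(1) = 0$. We have
\[
  \frac{|v|^2}{|\Psi|^2} = 1 - \frac{Q}{Q_\theta} \leq \log \frac{Q_\theta}{Q},
\]
and hence, by \eqref{PhiXi} and \eqref{Xibounds},
\[
  \int_\Sigma \frac{|v|^2}{|\Psi|^2} \, dA \leq \int_0^\tau \Xi(\theta',\psi) \, d\theta'
  \lec \tau \log \frac{2}{\tau}.
\]
Apply Proposition~\ref{project} to the finite truncations of the sum \eqref{S}. These converge to
$\Psi$ uniformly, together with their time derivatives, and their norms are at least
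$|\psi| > 0$. In the limit,
\begin{equation} \label{lower}
  T(u) - \e_P(u) \leq T([\Psi]) + C \tau \log \frac{2}{\tau}.
\end{equation}

{\it Step 3.} On $[\delta, 1-\delta]$ we have $\sin \pi t \geq 2\delta$, so
$\theta(t) \geq \vartheta$ there. Combining \eqref{upper} and \eqref{lower},
\[
  8 \int_0^\vartheta \!\! \int_\delta^{1-\delta} H_{\theta'}(t) \, dt \, d\theta'
  \leq \e_P(u) + (e^{8d\tau} - 1) B + C\tau \log \frac{2}{\tau}
  \lec \vartheta \log \frac{2}{\vartheta}.
\]
So \eqref{basicest} holds for some $\theta \in [\vartheta/2, \vartheta]$.
\end{proof}

\section{Concentration Estimates} \label{sec:conc}

\subsection{The scale of the smallest lump}

For $u = [\psi] \in M$, let
\[
  R(\theta,u) = \max_\Sigma \left( \frac{Q_\theta}{Q} - 1 \right).
\]
This is continuous in $(\theta,u)$ and vanishes at $\theta = 0$. By \eqref{Qtheta} and
\eqref{vertical},
\begin{equation} \label{R}
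  \frac{R(\theta,u)}{\theta} \; \mbox{ is nondecreasing in } \theta > 0,
  \mbox{ and is at least } 2d^2 .
\end{equation}
So there is a unique $\sigma(u) \in (0,\frac12]$ with $R(\sigma(u),u) = 1$, and $\sigma$ is
continuous on $M$. It plays the role of the squared size of the smallest lump. The following is
proved in Section~\ref{app:scales}.

\begin{lem} \label{scales}
We have $\log (1/\sigma(u)) \sim \ell(u)$ on $M$. Each set $\{ \ell \leq \mbox{const} \}$ lies in
a compact subset of $M$.
\end{lem}

\subsection{Detecting the scale}

We need a quantity which distinguishes $\theta \ll \sigma(u)$ from $\theta \geq \sigma(u)$, and
whose time derivative is controlled by $H_\theta$. On the target $\CP^N$ of $U = U^\theta$, let
\[
  \chi([\psi \oplus v]) = \frac{|v|^2}{|\psi|^2 + |v|^2}.
\]
This is $\sin^2$ of the distance to $\CP^n$, so $|\nabla\chi|^2 = 4\chi(1-\chi) \leq 4\chi$. Define
\[
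  N_\theta(u) = \int_\Sigma U^*(\chi \, \omega)
  = \int_\Sigma \left( 1 - \frac{Q}{Q_\theta} \right) e_U \, dA .
\]
For $\theta > 0$ this is positive, by \eqref{R} and the pointwise bound \eqref{vertical}.

\begin{lem} \label{lipschitz}
Along any path, and for fixed $\theta > 0$,
\[
  \left| \frac{d}{dt} \sqrt{N_\theta(u_t)} \right| \leq \sqrt{H_\theta(t)} .
\]
\end{lem}

\begin{proof}
By Cartan's formula and Stokes' theorem,
\[
  \frac{d}{dt} N_\theta = \int_\Sigma U^* \left( \iota_{\dot U} (d\chi \wedge \omega) \right).
\]
The tangential part of $\dot U$ contributes nothing, since a three-form vanishes on a real
two-plane. The form $\iota_{\dot U^\perp} \omega$ vanishes on the complex line $dU(T\Sigma)$.
Therefore
\[
  \left| \frac{d}{dt} N_\theta \right|
  = \left| \int_\Sigma d\chi(\dot U^\perp) \, e_U \, dA \right|
  \leq 2 \int_\Sigma \sqrt\chi \, |\dot U^\perp| \, e_U \, dA
  \leq 2 \sqrt{N_\theta H_\theta}. \qedhere
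\]
\end{proof}

\begin{lem} \label{gap}
Set $c_0 = \frac{\sqrt\pi}{2} \sin^2 \frac{\pi}{8}$ and $K = \pi d / c_0^2 > 1$. Then
\[
  0 < \theta \leq \frac{\sigma(u)}{K} \; \implies \; \sqrt{N_\theta(u)} \leq c_0, \qquad \qquad
  \theta \geq \sigma(u) \; \implies \; \sqrt{N_\theta(u)} \geq 2c_0 .
\]
\end{lem}

\begin{proof}
In the first case, \eqref{R} gives $\chi \circ U \leq R(\theta,u) \leq 1/K$. By \eqref{area},
$N_\theta \leq \pi d / K = c_0^2$.

In the second case, $\chi \geq \frac12$ at some point $q$ of the image of $U$. So $q$ has distance
at least $\frac\pi4$ from $\CP^n$, and $\chi \geq \sin^2 \frac\pi8$ on the ball $B_{\pi/8}(q)$.
Lelong's inequality, recalled in Section~\ref{app:lelong}, states that a nonconstant holomorphic
map $U : \Sigma \to \CP^N$ whose image contains $q$ satisfies
\begin{equation} \label{lelong}
  \int_{U^{-1}(B_r(q))} U^*\omega \geq \pi \sin^2 r, \qquad 0 < r < \frac\pi2 .
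\end{equation}
Hence $N_\theta \geq \pi \sin^4 \frac\pi8 = 4c_0^2$.
\end{proof}

\subsection{The Harnack inequality}

Here we prove Theorem~\ref{harnack}.

\begin{proof}
Set
\[
  h(t) = \log \frac{1}{\sigma(u_t)} \geq \log 2, \qquad b = \log (2K), \qquad
  y_0 = \max \left( 1, \; \log \frac{1}{4\delta^2} \right).
\]
We claim that there is $c = c(d,n,B,\delta) > 0$ such that, for $t_1, t_2 \in [\delta,1-\delta]$
and $y \geq y_0$,
\begin{equation} \label{crossing}
  h(t_1) \leq y, \quad h(t_2) \geq y + b, \quad \e_P(u) \leq \frac{e^{-y}}{K}
  \qquad \implies \qquad |t_2 - t_1| \geq \frac{c}{y}.
\end{equation}
Indeed, $\vartheta = e^{-y}/K$ is at most $4\delta^2$, so Proposition~\ref{basic} provides
$\theta \in [\vartheta/2,\vartheta]$ satisfying \eqref{basicest}. For this $\theta$,
\[
  \sigma(u_{t_2}) \leq \frac{\vartheta}{2} \leq \theta \leq \vartheta
  \leq \frac{\sigma(u_{t_1})}{K}.
\]
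By Lemmas~\ref{gap} and~\ref{lipschitz}, and the Cauchy--Schwarz inequality,
\[
  c_0^2 \leq \left| \int_{t_1}^{t_2} \sqrt{H_\theta} \, dt \right|^2
  \lec |t_2 - t_1| \log \frac{2}{\vartheta} = |t_2 - t_1| \, (y+b) \lec |t_2-t_1| \, y ,
\]
which is \eqref{crossing}.

Now define levels
\[
  y_1 = \max (h(t'), y_0), \qquad y_j = y_1 + (j-1) b,
\]
and let $J \geq 1$ be the smallest integer with $y_{J+1} > e^{b/c} y_1$. By Lemma~\ref{scales},
\begin{equation} \label{top}
  y_{J+1} \leq e^{b/c} y_1 + b \lec h(t') \lec \ell(u_{t'}).
\end{equation}
So if the constant $C$ in the theorem is large enough, its hypothesis implies
$\e_P(u) \leq e^{-y_j}/K$ for all $j \leq J$.

Suppose $h(t) \geq y_{J+1}$ for some $t \in [\delta,1-\delta]$. Moving from $t'$ toward $t$, let
$t_j$ be the first time at which the continuous function $h$ equals $y_j$, for
$1 \leq j \leq J+1$. These times are ordered monotonically, so \eqref{crossing} gives
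\[
  1 \geq \sum_{j=1}^J |t_{j+1} - t_j| \geq \sum_{j=1}^J \frac{c}{y_j}
  \geq \frac{c}{b} \log \frac{y_{J+1}}{y_1} > 1,
\]
a contradiction. Hence $h < y_{J+1}$ on $[\delta,1-\delta]$, and \eqref{harnackest} follows from
\eqref{top} and Lemma~\ref{scales}.
\end{proof}

\subsection{Existence of minimizing paths}

Here we prove Theorem~\ref{mainthm}.

\begin{proof}
Fix $u_0, u_1$ and $P$. Since $\Sigma$ has area $\pi$, every path between these points with
$\e_P(u) \leq 1$ satisfies
\[
  T(u) \leq B := \dist(u_0,u_1)^2 + 1 + 2\pi \max |P| + \|P\|_{C^2}.
\]
Choose $r > 0$ so small that the closed balls of radius $r$ about $u_0$ and $u_1$ in $M$ are
compact, and let $\ell_0$ be the maximum of $\ell$ on their union. Set
$\delta = \min(r^2/B, \frac12)$. Since $\dist(u_t,u_{t'})^2 \leq B|t-t'|$, the path lies in these
balls for $t \in [0,\delta] \cup [1-\delta,1]$.

Let $C$ be the constant of Theorem~\ref{harnack}, and put $\e_0 = e^{-C\ell_0}$. If
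$\e_P(u) \leq \e_0$, that theorem with $t' = \delta$ gives $\ell(u_t) \leq C\ell_0$ on
$[\delta,1-\delta]$. By Lemma~\ref{scales}, all such paths lie in one compact subset of $M$.

A minimizing sequence therefore eventually lies in this compact set, and has bounded kinetic
action. A subsequence converges, uniformly and weakly in $H^1$, to an $H^1$ curve in $M$ with the
given endpoints. By lower semicontinuity, and the density of smooth paths, this curve minimizes
$I_P$ among $H^1$ curves. It solves the Euler--Lagrange equation on the smooth manifold $M$, and
so is smooth. For $P = 0$ it is a geodesic of length $\dist(u_0,u_1)$.
\end{proof}

\subsection{Geodesics in the completion}

Here we prove Corollary~\ref{completion}.

\begin{proof}
Small closed balls in $M$ are compact, so $M$ is open in $\widehat M$. We may therefore assume
$\gamma_{t'} \in M$ for some $t' \in (0,1)$. Fix $t \in (0,1)$ with $t \neq t'$, and choose
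$\delta$ with $t, t' \in [\delta,1-\delta]$.

Choose points $p_j, q_j, r_j \in M$ converging to $\gamma_0, \gamma_t, \gamma_1$, respectively.
Join consecutive points by constant speed minimizing geodesics to form a path $u^j$ with
\[
  u^j_0 = p_j, \qquad u^j_{t'} = \gamma_{t'}, \qquad u^j_t = q_j, \qquad u^j_1 = r_j .
\]
The speed of each piece tends to $L$, so $T(u^j) \to L^2$. Also $\dist(p_j,r_j) \to L$. Thus the
excess of $u^j$ for $P=0$ tends to zero. For large $j$, Theorem~\ref{harnack} gives
$\ell(q_j) \leq C \ell(\gamma_{t'})$. By Lemma~\ref{scales} the points $q_j$ stay in a compact
subset of $M$, so their limit $\gamma_t$ belongs to $M$.
\end{proof}

\section{Appendices} \label{sec:app}

\subsection{Bounds for the smoothed density} \label{app:bounds}

Here we prove Lemma~\ref{bounds}.

\begin{proof}
The function $Q$ lies in the span of the products $p \bar q$, with $p,q \in V$. This space is
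finite-dimensional and is preserved by $\cL$. Hence
\begin{equation} \label{Lk}
  0 \leq \cL^k Q \leq C^k \max Q,
\end{equation}
which gives both upper bounds in \eqref{Qbounds}.

Suppose $D^k\psi(z) = 0$ for all $k \leq d$, at some $z \in \S^3$. Since the $X_a$ form a frame,
$\psi|_{\S^3}$ vanishes to order greater than $d$ at $z$. By homogeneity so does the degree $d$
polynomial $\psi$ on $\C^2$, and therefore $\psi = 0$. By compactness,
\[
  \sum_{k \leq d} |D^k\psi(z)|^2 \gec \max Q
\]
uniformly in $z$ and $\psi$. With \eqref{Qtheta}, this gives the lower bound in \eqref{Qbounds}.

It follows that $\osc \phi \lec \log(2/\theta)$. By \eqref{f} and \eqref{area},
\[
  \int_\Sigma |\nabla\phi|^2 dA = \int_\Sigma (\max\phi - \phi) \, \Delta\phi \, dA
  \leq 4 \int_\Sigma (\max\phi - \phi) \, e_U \, dA \leq 4\pi d \, \osc \phi,
\]
which gives the first bound in \eqref{Xibounds}.

Next, by \eqref{Qtheta}, \eqref{Lk} and \eqref{Qbounds},
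\[
  \theta \, \cL Q_\theta = \sum_{k \geq 1} k \, \frac{\theta^k}{k!} \cL^k Q
  \leq d \, Q_\theta + C \theta^{d+1} \max Q \lec Q_\theta .
\]
Since $\cL Q_\theta$ and $\cL^2 Q_\theta$ are nonnegative,
\[
  -\theta \, \p_\theta \Xi
  = \theta \int_\Sigma \left[ \left( \frac{\cL Q_\theta}{Q_\theta} \right)^2
  - \frac{\cL^2 Q_\theta}{Q_\theta} \right] dA
  \lec \int_\Sigma \frac{\cL Q_\theta}{Q_\theta} \, dA = \Xi .
\]
This gives the second bound in \eqref{Xibounds}.
\end{proof}

\subsection{Random projections} \label{app:project}

Here we prove Proposition~\ref{project}.

\begin{proof}
Let $\Gamma$ be an $(n+1) \times m$ matrix, and let $g, g' \in \C^{n+1}$. Take all their entries
to be independent standard complex Gaussians. Define
\[
  a = \frac{\Gamma}{|g'|}, \qquad u^a_t = [\, \psi(t) + a \, v(t) \,].
\]

{\it Step 1: $u^a$ is almost surely a path with the same endpoints as $u$.} The endpoints agree
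because $v(0) = v(1) = 0$. We must show that $\psi + av$ has no zero on $[0,1] \times \Sigma$. It
is nonzero wherever $v = 0$. At a point $(t,z)$ with $v \neq 0$, the equation $av = -\psi$ defines
an affine subspace of matrices of real codimension $2(n+1) \geq 4$. These subspaces form a
piecewise smooth family with three real parameters, so their union has measure zero. The law of
$a$ is absolutely continuous, and the claim follows.

{\it Step 2: an averaging identity.} Let $\xi \in \C^{n+1}$ and $\eta \in \C^m$ be not both zero.
The vector $\Gamma\eta$ has the law of $|\eta| g$. Conditionally on $g'$, unitary invariance of
$g$ allows us to replace the vector $|g'| \xi$ by the vector $|\xi| g'$, which has the same
length. So the following random variables have the same law:
\[
  |g'| \, |\xi + a\eta|, \qquad \big| \, |g'| \xi + |\eta| g \, \big|, \qquad
  \big| \, |\xi| g' + |\eta| g \, \big|, \qquad \left( |\xi|^2 + |\eta|^2 \right)^{\frac12} |g| .
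\]
Since $\log|g|$ and $\log|g'|$ are integrable and have the same mean,
\begin{equation} \label{average}
  \Ex \log |\xi + a\eta|^2 = \log \left( |\xi|^2 + |\eta|^2 \right).
\end{equation}
The same argument shows that $\Ex \left| \log |\xi + a\eta|^2 \right|$ is locally bounded for
$(\xi,\eta) \neq 0$.

{\it Step 3: the kinetic energy.} Fix $(t,z)$. For $s \in \C$ near $0$, set
\[
  F_a(s) = \log |\psi + s\dot\psi + a(v + s\dot v)|^2, \qquad
  F(s) = \log \left( |\psi + s\dot\psi|^2 + |v + s \dot v|^2 \right).
\]
Then $\Ex F_a = F$, by \eqref{average}. Almost surely $F_a$ is subharmonic, and is smooth near
$s=0$, with $\p_s\p_{\bar s} F_a(0) = |\dot u^a|^2$.

Let $\varrho_j \geq 0$ be a smooth approximate identity on $\C$, with shrinking supports. The
numbers $\int F_a \, \p_s\p_{\bar s} \varrho_j$ are nonnegative, and converge to $|\dot u^a|^2$.
By Fatou's lemma and Fubini's theorem,
\[
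  \Ex |\dot u^a|^2 \leq \liminf_{j \to \infty} \int_\C F \, \p_s\p_{\bar s} \varrho_j
  = \p_s \p_{\bar s} F(0).
\]
By \eqref{FS}, the right side is the squared speed of $[\psi \oplus v]$. Integrating over
$(t,z)$,
\begin{equation} \label{kinavg}
  \Ex \, T(u^a) \leq T([\psi \oplus v]).
\end{equation}

{\it Step 4: the potential.} Fix $(t,z)$, and normalize so that $|\psi| = 1$ there. The function
$p(\xi) = P(z, [\psi + \xi])$ is bounded, and is $C^2$ for $|\xi| \leq \frac12$. So wherever it
is defined,
\[
  |p(\xi) - p(0) - dp(0) \xi| \lec \|P\|_{C^2} \, |\xi|^2 .
\]
The vector $\xi = av$ has mean zero, and
\[
  \Ex |av|^2 = |v|^2 \, \Ex |g|^2 \; \Ex |g'|^{-2} = \frac{n+1}{n} |v|^2 \leq 2|v|^2 .
\]
Using also the trivial bound $|p| \leq \max|P|$, we obtain
\begin{equation} \label{potavg}
  \left| \Ex \, P(z,u^a) - P(z,u) \right| \lec \|P\|_{C^2} \min(1,|v|^2)
  \lec \|P\|_{C^2} \, \frac{|v|^2}{|\psi|^2 + |v|^2}.
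\end{equation}

Finally, Step 1 gives $I_P(u) - \e_P(u) \leq I_P(u^a)$ almost surely. Taking expectations and
using \eqref{kinavg} and \eqref{potavg} yields \eqref{projest}.
\end{proof}

\subsection{Comparison of scales} \label{app:scales}

Here we prove Lemma~\ref{scales}.

\begin{proof}
Let $\rho = \min Q / \max Q$. This is a continuous function on the compact space
${\mathbb P}(V \otimes \C^{n+1})$, and it is positive exactly on $M$. So both statements follow
from
\begin{equation} \label{chain}
  \log \frac{1}{\sigma} \sim \log \frac{2}{\rho} \sim \ell .
\end{equation}

Use \eqref{Qbounds} at $\theta = \sigma$. On one hand, $1 = R(\sigma,u) \lec \sigma / \rho$. On
the other hand, $Q_\sigma \leq 2Q$ everywhere, so $\sigma^d \lec \rho$. Since
$\sigma \leq \frac12$, this proves the first equivalence.

For the second, \eqref{FS} and \eqref{Lk} give $|du|^2 \lec |D\psi|^2 / Q \lec 1/\rho$, so
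$\ell \lec \log(2/\rho)$. Conversely, let ${\cal G}$ be the mean zero Green's function of
$-\Delta$ on $\Sigma$. It satisfies $|{\cal G}(z,z')| \lec 1 + |\log d_\Sigma(z,z')|$. By
\eqref{f} with $\theta = 0$,
\[
  \log \frac{1}{\rho} = \osc \log Q
  \leq 8 \max_z \int_\Sigma |{\cal G}(z,z')| \, e_u(z') \, dA(z').
\]
Split the integral at distance $r = e^{-\ell} \leq \frac12$ from $z$. The inner part is
$\lec \|du\|_{L^\infty}^2 \, r^2 \log(1/r) \leq \ell$. By \eqref{area}, the outer part is
$\lec \log(1/r) = \ell$. This proves \eqref{chain}.
\end{proof}

\subsection{Area of holomorphic curves in balls} \label{app:lelong}

For convenience we recall the proof of the classical inequality \eqref{lelong}. Let
$\xi \in \C^N$ be the standard affine coordinate centred at $q$, so that
$B_r(q) = \{ |\xi| < \tan r \}$. With $d^c = \frac{i}{4}(\bar\p - \p)$, we have
$\omega = dd^c \log(1+|\xi|^2)$, and on $\p B_r(q)$,
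\[
  d^c \log(1+|\xi|^2) = \sin^2 r \; d^c \log |\xi|^2 .
\]
For almost every $r$, the set $\Omega = U^{-1}(B_r(q))$ has smooth boundary. Applying Stokes'
theorem twice,
\[
  \int_\Omega U^*\omega = \sin^2 r \int_\Omega dd^c \log |\xi \circ U|^2 .
\]
The last integrand is a nonnegative measure, with an atom of mass at least $\pi$ at each point of
$U^{-1}(q)$. This proves \eqref{lelong} for almost every $r$, and then for all $r$ by
monotonicity.

\end{document}
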